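# Lyapunov stable relative equilibria of arbitrarily many gravitating bodies in a fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albouy and Dullin proved that three Newtonian bodies in $\mathbb R^4$ have Lyapunov stable relative equilibria. We prove that in one fixed dimension ($d=534$ suffices) Lyapunov stable relative equilibria exist for every number of bodies. Herman's question on the nonwandering set therefore has a negative answer there for every $n$. We also treat arbitrary masses in dimension $2n-2$, prove a uniqueness conjecture of Albouy and Dullin, and determine exactly when the energy has local minima in dimension at most $7$.

## 1. Introduction

Consider positive masses $m_1,\dots,m_n$ in $\mathbb R^d$, with centre of mass at rest at the origin. The energy and angular momentum are
$$H=T-U,\qquad U=\sum_{a<b}\frac{m_am_b}{r_{ab}},\qquad L=\sum_a m_a\,q_a\wedge\dot q_a .$$
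Write the eigenvalues of $L$ as $\pm i\mu_j$, with $\mu_1\ge\mu_2\ge\dots\ge0$. The rank of $L$ is at most $2n-2$.

A *relative equilibrium* is a motion $q_a(t)=e^{t\Omega}q_a(0)$ with $\Omega$ antisymmetric. A compact invariant set is *Lyapunov stable* if it has arbitrarily small invariant neighbourhoods in phase space. A relative equilibrium is Lyapunov stable if its orbit under the isometries fixing $L$ is. Perturbations may change both $H$ and $L$.

Birkhoff asked whether unbounded motions are dense. Herman asked whether the nonwandering set is nowhere dense on each energy surface, calling this the oldest open question in dynamical systems [7], [1, Problem 7]. The existence of stable periodic orbits is one of Montgomery's four open questions [10].

**Previous results.** In $\mathbb R^3$, for $n\ge3$, the energy has no local minimum at fixed $L$ (see Moeckel [9]). For three bodies in $\mathbb R^4$, Dullin and Scheurle [6] found local minima when $\mu_2$ is small. Albouy and Dullin [3], with a gap filled in [4], obtained a Lyapunov stable global minimum for all masses and all $L$ of rank 4. They also remarked in [3] that the energy is bounded below for four bodies in $\mathbb R^6$ and five in $\mathbb R^8$. I know of no earlier Lyapunov stable relative equilibrium with $n\ge4$, in any dimension.

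These examples use one plane of rotation for each Jacobi vector, so the dimension grows with $n$. Our main theorem removes this dependence.

**Theorem A.** *Let $d\ge534$. For every $n\ge2$ there is a nonempty open set of positive masses for which the Newtonian $n$-body problem in $\mathbb R^d$ has a Lyapunov stable relative equilibrium. It is a local minimum of $H$ at fixed $L$.*

**Theorem B.** *Let $n$ and the masses be arbitrary, let $d\ge2n-2$, and fix $L$ of rank $2n-2$.*

1. *$H$ attains its minimum on the level set of $L$. The minimizers form a compact, Lyapunov stable set of relative equilibria.*
2. *If $\mu_1=\dots=\mu_{n-1}$, there is exactly one relative equilibrium with angular momentum $L$, up to isometry.*

The case $n=3$ of part 2 is Conjecture 1 of [3].

**Theorem C.** *If $\operatorname{rank}L\le6$, in particular if $d\le7$, then $H$ has a local minimum on the level set of $L$ if and only if $\operatorname{rank}L=2n-2$.*

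In Theorems A and B, an open set of motions stays bounded and away from collisions for all time. By Poincaré recurrence and scaling, the nonwandering set has interior on every negative energy surface. The question in $\mathbb R^3$ remains open. The number 534 is not optimized; by Theorem C, the least dimension with energy minima for all $n$ is at least 8.

**Idea of the proof of Theorem A.** Light bodies can rest at local maxima of the effective field of heavier ones. With a fixed number of bodies we create a critical point at which this field looks like $-w^4$ on a plane with coordinates $(x,w)$. Unfolding it gives two long parallel ridges. A pair of bodies, one on each ridge, rests at a position that depends on its mass. Arbitrarily many pairs of different masses then fit along the ridges.

## 2. Energy minima

We use the Gram matrix formalism of Albouy and Chenciner [2]. Give $\mathcal D=\{u\in\mathbb R^n:\sum m_au_a=0\}$ the mass inner product. In an orthonormal basis $(u_i)$, write $q_a=\sum_i u_{ia}Q_i$ and $\dot q_a=\sum_i u_{ia}P_i$. Then
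$$T=\tfrac12\sum|P_i|^2,\qquad L=\sum Q_i\wedge P_i .$$
The $r_{ab}^2$ are linear coordinates for $G=(Q_i\cdot Q_j)$, so $U$ is convex in $G$. The nonzero eigenvalues of $G$ are those of the inertia tensor $\sum m_aq_aq_a^T$.

For weights $\kappa_{ab}\ge0$, define $K_\kappa$ on $\mathcal D$ by $\langle u,K_\kappa u\rangle=\sum\kappa_{ab}(u_a-u_b)^2$. Minimizing in each weight gives
$$-U\le\tfrac12\operatorname{tr}(K_\kappa G)-\Gamma(\kappa),\qquad \Gamma(\kappa)=\tfrac32\sum(m_am_b)^{2/3}\kappa_{ab}^{1/3}.\tag{1}$$
Equality holds exactly for $\kappa_{ab}=m_am_b/r_{ab}^3$. We write $K$ for the operator with these weights. Newton's equations are $\ddot Q=-KQ$.

Two observations will be used repeatedly.

**(a)** A local minimizer of $H$ at fixed $L$ is a relative equilibrium. Indeed, restrict to the span of its positions and velocities. No infinitesimal rotation of that space fixes the state, so $L$ is a submersion and Lagrange multipliers apply.

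**(b)** At a relative equilibrium, choose an eigenbasis of $K$, with eigenvalues $\omega_i^2$. Then $\Omega^2Q_i=-\omega_i^2Q_i$, so $P_i=\omega_iJQ_i$, where the complex structure $J$ is the polar part of $\Omega$. Whenever $P_i=\omega_iJQ_i$, the $\mu_j$ are the eigenvalues of the Hermitian Gram matrix $Z$ of the vectors $\sqrt{\omega_i}\,Q_i$, because $L=\pm J\sum\omega_iQ_iQ_i^*$ (compare [5]).

Call a state *standard* if, in some basis, all the $Q_i$ and $P_i$ are mutually orthogonal.

**Lemma 1.** *For $0<\omega_1\le\dots\le\omega_{n-1}$,*
$$T+\tfrac12\sum\omega_i^2|Q_i|^2\ge\sum\omega_i\mu_i .$$
*Equality is attained by standard states with $|P_i|=\omega_i|Q_i|$ and $\omega_i|Q_i|^2=\mu_i$. These are the only equality cases with $\omega_i|Q_i|^2=\mu_i$ for all $i$.*

*Proof.* The trace-norm distance from a matrix to those of rank at most $r$ is the sum of its singular values after the $r$-th [8]. Since $L-\sum_{i\ge j}Q_i\wedge P_i$ has rank at most $2j-2$, we get $\sum_{i\ge j}|Q_i||P_i|\ge\sum_{i\ge j}\mu_i$. Now use $|P_i|^2+\omega_i^2|Q_i|^2\ge2\omega_i|Q_i||P_i|$ and sum by parts.

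In the stated equality case $|P_i|=\omega_i|Q_i|$. Hence $\sum|Q_i||P_i|=\sum\mu_i=\sum P_i\cdot JQ_i$, where $\pm J$ is the polar part of $L$. Thus $P_i=\omega_iJQ_i$. The diagonal entries of $Z$ equal its eigenvalues, so $Z$ is diagonal. ∎

**Proof of Theorem B.** By (1) and Lemma 1, the infimum of $H$ is the infimum over positive weights of
$$\mathcal F(\kappa)=\sum\mu_i\sqrt{\lambda_i(K_\kappa)}-\Gamma(\kappa),$$
with the eigenvalues $\lambda_i$ in increasing order. Since $\mu_{n-1}>0$, the first term grows at least like $|\kappa|^{1/2}$. So $\mathcal F$ has a nonempty compact set of minimizers on the closed orthant.

Raising a zero weight to $t$ increases the first term by $O(t^{1/2})$ and increases $\Gamma$ by a positive multiple of $t^{1/3}$. Hence all minimizing weights are positive, and $H$ attains its infimum. On minimizing states, $T$ is bounded and the distances $r_{ab}=(m_am_b/\kappa_{ab})^{1/3}$ are bounded above and below. These states thus form a compact set. It is the zero set of the first integral
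$$(H-H_0)^2+|L-L_0|^2,\tag{2}$$
so it is Lyapunov stable.

If all $\mu_i=\mu$, then (b) gives $Z=\mu I$ at any relative equilibrium. The state is therefore standard, with $K=\mu^2G^{-2}$. Thus $G$ is a critical point of $\frac12\mu^2\operatorname{tr}G^{-1}-U$.

Use the variable $A=G^{-1}$. The first term is linear. Each $r_{ab}^{-2}$ has the form
$$(v^TA^{-1}v)^{-1}=\min\{w^TAw:\ v\cdot w=1\},$$
so it is concave. Along a line, its square root has negative second derivative unless $r_{ab}$ is stationary, and not all distances can be stationary. The function therefore has positive definite Hessian everywhere, and only one critical point. ∎

**Proof of Theorem C.** One direction is Theorem B. For the other, take a local minimizer with $\operatorname{rank}L=2k\le6$, and use (a) and (b).

Within an eigenspace of $K$, replace the $Q_i$ by unitary combinations, keeping $P_i=\omega_iJQ_i$. This preserves $L$, $T$ and $\operatorname{tr}KG$, with $K$ held fixed. By (1), it strictly lowers $H$ unless $G$ is unchanged. So the diagonal of the corresponding block of $Z$ is unchanged by small unitary conjugations, and the block is scalar. Hence exactly $k$ of the $Q_j$ are nonzero, and they are orthogonal.

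If $k<n-1$, choose $i$ with $Q_i=0$. For each $j$ with $Q_j\neq0$, rotate the modes $i,j$ into each other, in both $Q$ and $P$. This preserves $L$ and $T$, and gives
$$H_j''=|Q_j|^2(\omega_i^2-\omega_j^2)-3\sum_{a<b}\kappa_{ab}(u_{ia}-u_{ib})^2\,\frac{(Q_j\cdot(q_a-q_b))^2}{r_{ab}^2}.$$
Therefore $\sum_jH_j''/|Q_j|^2=(k-3)\omega_i^2-\sum_j\omega_j^2<0$, a contradiction. ∎

The following criterion applies to any rank.

**Proposition 2.** *Let $x$ span $\mathbb R^k$, with inertia eigenvalues $b_1\ge\dots\ge b_k$. Let $\mu_1\ge\dots\ge\mu_k>0$, with $b_i>b_j$ whenever $\mu_i>\mu_j$. Suppose that $x$ is a nondegenerate local minimum, modulo isometries, of*
$$W=\sum_{j\le k}\frac{\mu_j^2}{2b_j}-U.$$
*Then for every $d\ge2k$, $x$ is the configuration of a Lyapunov stable relative equilibrium that locally minimizes $H$ at fixed $L$.*

*Proof.* Use principal axes $e_j$ and put $\omega_j=\mu_j/b_j$. If $\mu_i>\mu_j$, deform $x$ by $(I+t(e_ie_j^T+e_je_i^T))^{1/2}$. Then $U$ is convex in $t$. The first term of $W$ has second derivative $b_ib_j(\omega_j^2-\omega_i^2)/(b_i-b_j)$. So $\omega_i<\omega_j$. Consequently $\omega_1\le\dots\le\omega_k$ for all configurations near $x$.

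For a unit vector $u\in\ker G$, the variation $x_a+tu_ae_k$ gives $0<W''\le\langle u,Ku\rangle-\omega_k^2$. Thus $K>\omega_k^2$ on $\ker G$.

Now take a state in $\mathbb R^d$ with these $\mu_j$ and a nearby Gram matrix. Split that matrix spectrally as $G'+G''$, where $G'$ carries the $k$ largest eigenvalues. Apply Lemma 1 in an eigenbasis, with $\omega_j=\mu_j/b_j$ for $j\le k$ and $\omega_j=\omega_k$ otherwise. Since $dU=-\frac12K$, we obtain
$$H\ge W(G')+c\operatorname{tr}G''\qquad\text{for some }c>0.$$
So $H\ge W(x)$, with equality only at the standard states of Lemma 1 over $x$. At fixed $L$ these form one compact group orbit, isolated in the zero set of (2). ∎

## 3. An auxiliary problem

For masses at $x_a\in\mathbb R^k$, now with no centre of mass condition, put
$$E=U+\tfrac14\sum m_a|x_a|^4,\qquad B=\sum m_ax_ax_a^T>0 .$$
Call the configuration **locked** if it is a nondegenerate local maximum of $E$ at fixed $B$, modulo the orthogonal maps preserving $B$. Call it **square** if it has exactly $k$ bodies.

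Throughout, error terms are estimated together with their derivatives in the displayed variables and in any parameters.

**Proposition 3.** *A locked configuration of $n$ bodies in $\mathbb R^k$ yields $n+6$ bodies in $\mathbb R^{k+5}$ satisfying the hypothesis of Proposition 2.*

*Proof.* Put six unit masses at the vertices $X_a$ of a regular simplex of circumradius 1 in $\mathbb R^5$. By the proof of Theorem B, this is a nondegenerate minimum of $W$ for suitable equal $\mu_j$. Its squared frequency is $\omega^2=6(5/12)^{3/2}$. We have
$$\tfrac12\omega^2|y|^2+\sum_a(|y-X_a|^2+s)^{-1/2}=6-3s+\tfrac94s^2-\tfrac c2|y|^2+O\big((|y|+s)^3\big),$$
where $c=12/5-\omega^2>0$.

Let the locked configuration have inertia eigenvalues $b_j$. Add masses $\varepsilon m_a$ at $(\rho^2y_a,\rho w_a)\in\mathbb R^5\times\mathbb R^k$, with $\varepsilon=9\rho^5$. Take the additional $\mu_j$ to be $\sqrt6\,\varepsilon\rho^2b_j$.

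Use isometries to keep the heavy bodies centred in $\mathbb R^5$, and minimize over their shape. They move by $O(\varepsilon)$. The small inertia eigenvalues are $\varepsilon\rho^2(\hat b_j+O(\varepsilon))$, where the $\hat b_j$ are those of $w$. Hence
$$\frac{W-\text{const}}{\varepsilon\rho^4}=\frac3{\rho^2}\sum_j\frac{(\hat b_j-b_j)^2}{\hat b_j}+\frac c2\sum m_a|y_a|^2-9E(w)+O(\rho).$$
The first sum is smooth. It vanishes on the manifold $\hat b=b$ and has positive definite normal Hessian there. Minimizing in the normal directions and in $y$ leaves $-9E+O(\rho)$ on that manifold. ∎

It remains to find locked configurations with arbitrarily many bodies in $\mathbb R^{262}$.

### Fields and light bodies

A locked configuration has a symmetric multiplier $\Lambda$ with $\nabla_aE+m_a\Lambda x_a=0$. It satisfies
$$\Lambda B=\sum_{a<b}\frac{m_am_b}{r_{ab}^3}(x_a-x_b)(x_a-x_b)^T-\sum_am_a|x_a|^2x_ax_a^T,\tag{3}$$
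so it commutes with $B$. Define the **field** of the configuration by
$$\Phi(y,s)=\tfrac14(|y|^2+s)^2+\tfrac12y\cdot\Lambda y+\sum_am_a(|y-x_a|^2+s)^{-1/2}.$$
The *level* $s$ represents the squared distance from $\mathbb R^k$ in additional dimensions.

**Lemma 4.** *To a square locked configuration, add masses $\varepsilon m_a$ near points $(y_a,w_a)\in\mathbb R^k\times\mathbb R^r$, away from the old bodies. Here $w_a=\rho\tilde w_a$, $\rho\le1$, and $\tilde w$ has fixed inertia $B'>0$; we allow $r=0$. Fix the total inertia to be $B\oplus\varepsilon\rho^2B'$. For small $\varepsilon$, nondegenerate maximization over the old bodies gives*
$$E=\text{const}+\varepsilon\sum_am_a\Phi(y_a,|w_a|^2)+U_{\rm new}+O(\varepsilon^2).\tag{4}$$
*Here $U_{\rm new}$ is the mutual potential of the new bodies. Their actual positions differ from $(y_a,w_a)$ by a common linear map $I+O(\varepsilon)$. The remainder is smooth in $(y,\tilde w,\rho)$, including at $\rho=0$. The new field is*
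$$\Phi(y,|w|^2+s)+\tfrac12w\cdot\Lambda'w+(\text{potential of the new bodies})+O(\varepsilon),\tag{5}$$
*where $\Lambda'$ is determined by the $w$-equations of the new bodies.*

*Proof.* Place the old bodies in $\mathbb R^k\times0$ with inertia $B$, and the new ones at $(y_a,w_a)$. A shear $w\mapsto w+O(\varepsilon\rho)y$ removes the mixed inertia block. Symmetric maps $I+O(\varepsilon)$ on the two factors then restore the diagonal blocks. These maps are smooth in $(\varepsilon,\rho,y,\tilde w)$. Because the old bodies form a basis, this parametrizes all nearby configurations with the required inertia.

The old bodies' inertia changes by $-\varepsilon\sum m_ay_ay_a^T$ to first order. Their energy therefore changes by $\frac\varepsilon2\sum m_ay_a\cdot\Lambda y_a$. The other terms of order $\varepsilon$ complete $\Phi$. Maximizing on a slice transverse to the symmetries moves the old bodies by $O(\varepsilon)$, which gives (4).

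The new multiplier is block diagonal because it commutes with the inertia. The old bodies' equations show that its first block is $\Lambda+O(\varepsilon)$. This gives (5). ∎

### Flat points

To *reduce* a function means to maximize it locally over variables in which its Hessian is negative definite. We use two standard facts:

- The first variation of a reduced function is the restriction of the variation to the graph of the maximizer.
- Its cubic Taylor term is the restriction of the original cubic term to the tangent space of that graph.

Consider a smooth family of square locked configurations, with parameter $\theta$. Suppose that for $\theta=0$, $\Phi(\cdot,0)$ has a critical point with negative semidefinite Hessian of corank $p$. Take orthonormal coordinates $z$ on the kernel and $u$ on its orthogonal complement. Reducing in $u$ gives a function $\varphi_\theta(z,s)$, with maximizer $u_*(z,s)$.

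The point is **flat** if the coefficients of $z_is$ in $\varphi_0$ also vanish. Then
$$\varphi_0(z,s)=\varphi_0(0,s)+4C\,\Psi(z,s)+O\big(|(z,s)|^4\big),$$
where $\Psi$ is a homogeneous cubic and $C=\frac12\partial_s^2\varphi_0(0,0)$. We have $C>0$ because $\Phi_{ss}>0$.

A set of Taylor coefficients is **controlled** if the map from $\theta$ to these coefficients is a submersion. The coordinates, including the origin, may depend on $\theta$. A flat point is *controlled* if the coefficients of $z_i$, $z_iz_j$ and $z_is$ are. This is transversality to the conditions
$$\nabla\Phi=0,\qquad\operatorname{corank}\operatorname{Hess}\Phi=p,\qquad\nabla\Phi_s\perp\ker\operatorname{Hess}\Phi,$$
so it does not depend on the coordinates used for reduction.

### Two rescalings

For the next lemma, change $z$ linearly for each $\theta$ so that the graph of $u_*(\cdot,0)$ is parametrized isometrically at $z=0$. Call a polynomial $M$ a **model** of order $\nu\in\{3,4\}$ if, for some smooth curve $\theta(\rho)$ and some $c>0$,
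$$\varphi_{\theta(\rho)}(\rho z,\rho^2s)=(\text{affine in }s)+c\rho^\nu\big(M(z,s)+O(\rho)\big).$$

**Lemma 5.** *Let $M$ be a model. Every nondegenerate local maximum of $\sum m_aM(z_a,|w_a|^2)+U(z,w)$, at fixed inertia of $w$ and modulo its symmetries, yields a locked configuration in $\mathbb R^{k+r}$. After reduction in $u$, subtraction of an affine function of $s$, and rescaling, its field tends to*
$$M(z,|w|^2+s)+\tfrac12w\cdot\Lambda_Mw+\sum m_a(|z-z_a|^2+|w-w_a|^2+s)^{-1/2},$$
*where $\Lambda_M$ is the multiplier of the model problem. If $r=0$, existence requires the model only at $s=0$.*

*Proof.* Apply Lemma 4 with $\varepsilon=c\rho^{\nu+1}$ and coordinates $\rho z_a$, $\rho w_a$, $u_a=u_*+\rho^{\nu/2}\tilde u_a$. The term linear in $s$ contributes a constant, since the inertia is fixed. Distances divided by $\rho$ tend to the distances in $(z,w)$. Thus (4), less a constant and divided by $c\varepsilon\rho^\nu$, tends to the model energy plus a negative definite form in $\tilde u$. The maximum persists. The same substitution in (5) gives the field; the contribution of the linear term to $|w|^2$ cancels against the scalar part of $\Lambda'$. ∎

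**Lemma 6.** *Take a controlled flat point, and a square locked configuration $Y=(m_a,y_a)$ in $\mathbb R^r$ with field $\Phi_Y$. Put*
$$\hat\Psi(\zeta,s)=\Psi(\zeta,s)+(\mathbf a+s\mathbf b)\cdot\zeta+\tfrac12\zeta\cdot A\zeta .$$
*Suppose the offsets $\zeta_a\in\mathbb R^p$ form a nondegenerate local maximum of*
$$\sum m_a\hat\Psi(\zeta_a,|y_a|^2)-\frac12\sum_{a<b}m_am_b\frac{|\zeta_a-\zeta_b|^2}{|y_a-y_b|^3}.\tag{6}$$
*Then for small $\rho$ there is a square locked configuration in $\mathbb R^{k+r}$ with the following property. Its field, reduced in $u$ and evaluated at $z=\rho^2\zeta$, $w=\rho y$ and level $\rho^2s$, is an affine function of $s$ plus*
$$4C\rho^4\big[\Phi_\rho(y,s)+\rho^2\Theta(\zeta,y,s)+O(\rho^3)\big].\tag{7}$$
*Here $\Phi_\rho=\Phi_Y+O(\rho)$ is independent of $\zeta$, and*
$$\Theta=\hat\Psi(\zeta,|y|^2+s)-\frac12\sum_a\frac{m_a|\zeta-\zeta_a|^2}{(|y-y_a|^2+s)^{3/2}}.$$

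*Proof.* Choose $\theta=O(\rho^2)$ so that the controlled terms are
$$4C\big(\rho^4\mathbf a\cdot z+\rho^2s\,\mathbf b\cdot z+\tfrac12\rho^2z\cdot Az\big).$$
Apply Lemma 4 with $\varepsilon=4C\rho^5$, $z_a=\rho^2\zeta_a$, $w_a=\rho y_a$ and $u_a=u_*+\rho^3\tilde u_a$. Squared mutual distances have the form
$$\rho^2|y_a-y_b|^2+\rho^4\big(|\zeta_a-\zeta_b|^2+f_{ab}(y)\big)+O(\rho^5).$$
Hence (4), less a constant and divided by $4C\varepsilon\rho^4$, is
$$E_\rho(y)+\rho^2\big[(6)+\text{a negative definite form in }\tilde u+O(\rho)\big],$$
with $E_\rho=E+O(\rho)$. The smooth remainder in (4) fits this form because it depends on $\zeta$ and $\tilde u$ only through displacements of size $O(\rho^2)$.

Divide the $\zeta$ and $\tilde u$ equations by $\rho^2$ and apply the implicit function theorem. The Hessian is negative definite, since its mixed blocks are $O(\rho^2)$. The same expansion of (5) gives (7). ∎

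## 4. A five-body building block

Put equal masses $m$ at the basis vectors $e_1,\dots,e_5$ of $\mathbb R^5$. All configurations with inertia $mI$ are congruent, so this one is locked. Let $\Pi$ be the orthogonal projection onto $V=\{\sum y_a=0\}$. Put
$$\omega=5/2^{3/2},\qquad v=|y|^2+s,\qquad S=m\sum_a(v+1-2y_a)^{-3/2}.$$
Then
$$\Phi=\tfrac14v^2-\tfrac12|y|^2+\tfrac12m\omega|\Pi y|^2+m\sum_a(v+1-2y_a)^{-1/2},\qquad -2\Phi_s=S-v .$$

On the axis $y=t(1,\dots,1)$, write $D=v+1-2t$. The critical point equation, and the scalar Hessian $\chi$ on $V$, are
$$e(t,s):=(v-1)t+m(1-5t)D^{-3/2}=0,\qquad \chi=v-1+m(\omega-5D^{-3/2}+3D^{-5/2}).$$
At a solution, $\chi=mD^{-3/2}(\omega D^{3/2}+3/D-1/t)$. For $s=0$ the last factor has a simple zero $t_0\in(0.19940,0.19941)$. The corresponding mass satisfies $38<m<39$. Fix these values.

At this point $e_t<-260$ and $|e_s|<0.11$, so the axial direction can be reduced. A subscript $0$ denotes a value at the point. A prime denotes the $s$-derivative there along $e(t,s)=0$. We have
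$$D_0\approx0.8000,\quad v_0\approx0.1988,\quad |t'|<10^{-3},\quad |v'-1|<0.002,\quad |D'-1|<0.002 .$$
The point is flat with kernel $V$, and varying $m$ moves $\chi$ transversally through zero. Apart from $s^3$, the cubic term of the reduced field is
$$\gamma\sum y_a^3+\tfrac12\chi's|y|^2,\qquad\gamma=\tfrac52mD_0^{-7/2}.\tag{8}$$
Since $\chi'=v'-3\gamma(1-D_0)D'$,
$$-3\gamma<\chi'/D'<0.\tag{9}$$

We will adjust this field by light *satellites*, placed as in the next lemma.

**Lemma 7.** *For $0<h\le h_1=3^{-1/2}$, the function $\Phi(\cdot,h^2)$ has a nondegenerate local maximum $Y(h)$. It is analytic in $h$, invariant under permutations of the last four coordinates, and satisfies $Y(h)=e_1+h^5\mathbf c+O(h^7)$ for a constant vector $\mathbf c$. For $h$ near $h_1$, the value of $S-v$ there is less than $S_0-v_0$.*

*Proof.* Write $\Phi/m=(|y-e_1|^2+h^2)^{-1/2}+\psi$. Work on the disc $|y-e_1|\le h/3$ in the invariant plane. There $|y-e_b|^2=|y-\bar e|^2+3/4$ for $b>1$, where $\bar e=(e_2+\dots+e_5)/4$.

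The four corresponding terms of $\psi$ have in-plane Hessian at most $8(5/2)^{-5/2}(3/4+h^2)^{-3/2}$. Their normal Hessian is $-4r^{-3}+3r^{-5}\le0$, where $r^2=|y-e_b|^2+h^2\ge3/4$. Thus, in all directions,
$$\operatorname{Hess}\psi\le\omega+0.81(\tfrac34+h^2)^{-3/2}+0.1<0.5\,h^{-3}.$$
Also
$$|\nabla\psi(e_1)|\le h^2/38+2\sqrt5\big(2^{-3/2}-(2+h^2)^{-3/2}\big)<0.112\,h^{-2}.$$
By monotonicity, both final inequalities need checking only at $h_1$.

The remaining term of $\Phi/m$ has Hessian below $-0.59h^{-3}$ on the disc. Its outward derivative on the boundary is below $-0.284h^{-2}$. Since $0.112+0.5/3<0.284$, there is a unique interior maximum. By symmetry it is critical in $\mathbb R^5$, and it is nondegenerate.

Since $\nabla\psi(e_1)=O(h^2)$, substituting $Y=e_1+h^5\tilde Y$ gives an analytic equation that is regular at $h=0$. This gives the expansion. Finally, at $h_1$,
$$(S-v)/m\le3^{3/2}+4\big((\sqrt5/2-h_1/3)^2+13/12\big)^{-3/2}<6.7,$$
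whereas $(S_0-v_0)/m>6.9$. ∎

Let $g_h$ be the first variation of the reduced field, per unit mass, caused by a satellite at $Y(h)$ and level $h^2$. For $y\in V$, its Taylor expansion through degree two in $(y,s)$ has the form
$$(\alpha_0+\alpha_1s)y_1+\alpha_2y_1^2+(\text{permutation invariant terms}).$$
Translating the origin along $\Pi e_1$ gives a variation of the same form.

**Lemma 8.** *The vectors $(\alpha_0,\alpha_1,\alpha_2)$ of this translation, of the $h^4$ coefficient of $g_h$, and of its $h^6$ coefficient are linearly independent.*

*Proof.* In Lemma 4, the first-order displacement of the five bodies within $\mathbb R^5$ depends only on $Y(h)$. By (3) and Lemma 7, the $h^4$ and $h^6$ terms therefore come only from
$$(|y-e_1|^2+s+h^2)^{-1/2}+\tfrac12(2+h^2)^{-3/2}\sum_{b>1}(y_1-y_b)^2 .$$
In the coordinates $(\alpha_0,\ \alpha_1/D',\ \alpha_2+\alpha_1/D')$, this expression gives
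$$\big((D_0+h^2)^{-3/2},\ -\tfrac32(D_0+h^2)^{-5/2},\ \tfrac52(2+h^2)^{-3/2}\big).$$
The two coefficients are nonzero multiples of $\big(1,-\nu/D_0,\frac52(D_0/2)^\nu\big)$, for $\nu=7/2$ and $\nu=9/2$. The difference of these two vectors has signs $(0,+,+)$. By (8), the translation gives $(0,\chi'/D',3\gamma+\chi'/D')$. By (9), its signs are $(0,-,+)$. ∎

## 5. Flat points of any corank

**Proposition 9.** *For each $p\ge0$ there is a number $\beta_p^*$ with the following property. Given $\beta_1,\dots,\beta_p>\beta_p^*$ and $\delta>0$, some square locked configuration of $5p(p+5)/2$ bodies has a controlled flat point of corank $p$ such that:*

1. *the vector field $\nabla_z\Psi$ is linearly conjugate in $z$ to one whose coefficients are within $\delta$ of those of $(s^2-\beta_jsz_j)_{j\le p}$;*
2. *after a possibly different linear change, $\Psi(z,0)$ is within $\delta$ of $\sum z_j^3$.*

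*Proof.* For $p=0$, take the empty configuration, whose field is $s^2/4$. To pass from $p$ to $p+1$, we insert the building block and $5(p+2)$ satellites by Lemma 6. We first work with the limiting functions $\Phi_Y$ and $\Theta$.

The offset equations and $\nabla_\zeta\Theta$ involve $\Psi$ only through its gradient field. They are equivariant under linear conjugation. The maximum condition in (6) says that the Jacobian of the equations per unit mass has spectrum in the left half-plane. This condition is open and invariant under conjugation. We may therefore compute with the field $(s^2-\beta_js\zeta_j)_j$ and perturb afterwards.

We always determine $A$ by requiring $\Theta_{\zeta\zeta}=0$ at the base point. This $A$ is symmetric in the original coordinates, and its variations control $\Theta_{\zeta\zeta}$.

**Step 1: the block without satellites.** The components decouple, so we drop the index $j$. Give all five bodies the same offset $\eta$. The offset equation, together with the vanishing of the coefficients of $\zeta$, $\zeta s$ and $\zeta^2$, is solved by
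$$\partial_\zeta\Theta=F-\sigma\zeta,\qquad\sigma=\beta(v-v_0)+S-S_0,$$
$$F=(v-v_0)^2+\eta\Big[S-S_0-\frac{S'}{v'}(v-v_0)\Big],\qquad\eta=\frac{1-v_0}{\beta+S'/v'}.\tag{10}$$
For large $\beta$ these offsets are a nondegenerate maximum. The parameters $\mathbf a,\mathbf b$ control the coefficients of $\zeta$ and $\zeta s$, because the response of $\eta$ to them is $O(1/\beta)$.

A massless satellite has offset $F/\sigma$, evaluated at its position. This is a maximum for large $\beta$, and
$$F/\sigma=\eta+(v-v_0)(v-1)/\sigma.\tag{11}$$

**Step 2: the mixed coefficients.** Let $\mathcal K(\beta,h)$ be the first variation of the coefficient of $\zeta y_1$, per unit satellite mass. We claim that the functions $\mathcal K(\beta,\cdot)$ span an infinite-dimensional space as $\beta$ ranges over any interval of large values.

Let $r_0,r_1,r_2$ be the distances from the satellite to the flat point, to $e_1$ and to $e_2$. The satellite acts directly and by changing the five offsets. For offset variations with sum zero, the restoring coefficient is $\sigma_*=\beta(1-v_0)-S_0+m\omega$. Using (11),
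$$\mathcal K=\frac{3(v-v_0)(v-1)}{\sigma}\left[\frac{Y_1-Y_2}{r_0^5}+\frac{m(r_1^{-3}-r_2^{-3})}{D_0^{5/2}\sigma_*}\right]+\mathcal K_0 .$$
Here $\mathcal K_0$ collects all terms not involving the last summand of (11). It is rational in $\beta$, with poles independent of $h$.

As $h\to0$, we have $v=1+h^2+O(h^5)$ and $S=mh^{-3}+O(1)$. So $\sigma$ vanishes at a value $\beta(h)\to-\infty$. At this value the bracket equals
$$(D_0+h^2)^{-5/2}-D_0^{-5/2}\Big(1+\frac{h^2}{1-v_0}\Big)+O(h^3),$$
which is nonzero for small $h$. Thus $\mathcal K(\cdot,h)$ has a pole that moves with $h$. Infinitely many of these rational functions are linearly independent, which proves the claim.

We may therefore choose $\beta_1,\dots,\beta_p$ in any prescribed intervals of large values so that the functions $\mathcal K(\beta_j,\cdot)$ are independent modulo the span of $\alpha_0,\alpha_1,\alpha_2,h^2$.

**Step 3: control.** Put
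$$\mathbf g(h)=\big(\alpha_0,\alpha_1,\alpha_2,\mathcal K(\beta_1,h),\dots,\mathcal K(\beta_p,h)\big).$$
The translation vector and the derivatives of $\mathbf g/h^2$, for $h$ near $h_1$, span $\mathbb R^{p+3}$. Indeed, a functional annihilating them sends $\mathbf g$ to a multiple of $h^2$, by analyticity. Step 2 forces its last $p$ components to vanish, and Lemma 8 forces the rest.

Choose $p+2$ values of $h$ whose derivatives complete the translation vector to a basis. For each value, add five symmetrically placed satellites, of mass $\varepsilon/h^2$ and level $h^2$, each in its own new direction. Their inertia block is $\varepsilon I$. By Lemma 4, this gives a square locked configuration $Y$ of $5(p+3)$ bodies. We let each satellite's $h$ vary separately.

As $\varepsilon\to0$, the Hessian of $\Phi_Y$ at the flat point, in a satellite's own direction, tends to $(S-v)-(S_0-v_0)$. This is negative by Lemma 7. So we can reduce $\Phi_Y$ to $V$ and restrict $\Theta$ to the resulting graph.

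We claim that the following coefficients can be made to vanish, and are controlled:
$$y,\quad ys,\quad y_a^2\ (1\le a\le5)\ \text{ in }\Phi_Y;\qquad \zeta,\quad\zeta s,\quad\zeta y,\quad\zeta\zeta\ \text{ in }\Theta.\tag{12}$$
To interpret the third entry, split the quadratic forms on $V$ under the permutation group. The forms $\sum d_ay_a^2$ make up one trivial and one standard representation. Their complement is irreducible of dimension five.

The invariant part of (12) is controlled by $m,\mathbf a,\mathbf b,A$, and can be set to zero for small $\varepsilon$. The rest then vanishes by symmetry. It consists of $p+3$ copies of the standard representation. So do the remaining parameters: the origin in $V$, and the variations of $h$ with sum zero in each group of five. After dividing the $h$-columns by $\varepsilon$, the derivative between these copies tends to the basis chosen above. This proves the claim, which persists for sufficiently small inductive error $\delta$.

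By Schur's lemma, the five-dimensional part of the Hessian has zero derivative in all these parameters.

**Step 4: keeping one new direction.** Let
$$x_0=(1,-1,0,0,0)/\sqrt2,\qquad n_0=(3,3,-2,-2,-2)/\sqrt{30}.$$
For $N>0$ and small $\phi>0$, put
$$\mathbf x=x_0\cos\phi+n_0\sin\phi,\qquad\mathbf n=N(x_0\sin\phi-n_0\cos\phi).$$
Only the first coordinate of $\mathbf x$ is positive; the others are negative. By Cauchy–Schwarz, the form $y\cdot\Delta y=\sum y_a^2/\mathbf x_a$ is negative semidefinite on $V$, with kernel $\mathbb R\mathbf x$.

For small $\tau>0$, use (12) to prescribe the Hessian $\tau(\Delta+\kappa I)+O(\tau^2)$ on $V$, and the coefficient $\tau(-\Delta\mathbf n+\kappa'\mathbf x)$ of $ys$. Keep the other coefficients in (12) zero. There are $\kappa,\kappa'=O(\tau)$ for which the top eigenvalue is zero and the $ys$ coefficient is orthogonal to its eigenvector.

Thus $\Phi_Y$ has a flat point of corank one. With coordinate $X$ on the kernel, the tangent space of its reduction graph has $V$-component
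$$y=X\mathbf x+s\mathbf n+O(\tau).\tag{13}$$
The flatness conditions in $(\zeta,X)$ all hold. They are controlled by the corresponding coefficients in (12): the Jacobian is triangular and invertible up to $O(\tau)$.

Now apply Lemma 6. Divide the conditions involving $\zeta$ in the bracket of (7) by $\rho^2$. As $\rho\to0$, the flatness conditions converge, with parameter derivatives, to those just solved. We obtain a controlled flat point of corank $p+1$.

**Step 5: the new cubic.** We compute up to errors that vanish as $\varepsilon,\delta,\tau,\rho$ are taken successively small.

At $y=ax_0+bn_0$ we have $\sum y_a^3=(9a^2b+b^3)/\sqrt{30}$. By (8) and (13), the new cubic from $\Phi_Y$, apart from $s^3$, is $c_1X^3-\frac12c_2X^2s+c_3Xs^2$. As $\phi\to0$,
$$c_1\sim\frac{9\gamma\phi}{\sqrt{30}},\qquad c_2\to\frac{18\gamma N}{\sqrt{30}}-\chi',\qquad c_3\sim-\frac{15\gamma N^2\phi}{\sqrt{30}}.$$

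The definition of $\Psi$ uses the orthogonal complement of the kernel, which requires one correction. In the rescaled variables, the metric is to leading order proportional to $|dy|^2+\rho^2|d\zeta|^2$. The kernel vector for $\zeta_j$ has axial component $dt=-\rho^2F_t/(5e_t)$, where $F_t$ is the axial derivative of (10). Making the $s$-direction orthogonal to it replaces $\zeta_j$ by $\zeta_j+\xi_js$, with $\xi_j=t'F_t/e_t$. The corresponding correction to $X$ tends to zero.

The new gradient field is therefore conjugate to
$$\frac1{4C_*}\Big(\big(f_js^2-\sigma_j's\zeta_j+g_jX^2\big)_{j\le p},\ \ c_3s^2-c_2sX+3c_1X^2\Big).\tag{14}$$
Here $C_*>0$ is the constant $C$ of the building block, and $\sigma_j'=\beta_jv'+S'$. If the quadratic part of $F$, restricted to the block's reduction graph over $V$, is $F_2s^2+g_j|y|^2$, then
$$f_j=F_2+g_jN^2-\sigma_j'\xi_j .$$

This is rational in $\beta_j$. As $\beta_j\to\infty$, (10) gives $F_2\to v'^2$ and $g_j\to0$. It also gives $|F_t|<1100\eta$ and $\sigma_j'\eta=v'(1-v_0)<1$, so $|\sigma_j'\xi_j|<0.01$. Hence $f_j$ is not identically zero, and in Step 2 we can also require $f_j\ne0$.

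Rescale $\zeta_j$ by $f_j/(4C_*)$ and $X$ by $c_3/(4C_*)$. As $\phi\to0$, (14) tends to the field in part 1, with parameters
$$\frac{\beta_jv'+S'}{4C_*}\quad(j\le p),\qquad\frac{18\gamma N/\sqrt{30}-\chi'}{4C_*}.$$
These approximate any prescribed sufficiently large values.

At $s=0$, the new cubic is proportional to $c_1X^3+\rho^2(\Psi(\zeta,0)+\text{bounded terms divisible by }X)$. Rescaling $X$ by $(\rho^2/c_1)^{1/3}$ proves part 2.

The order of choices is: $N$; the $\beta_j$; the satellite levels; then $\phi,\varepsilon,\delta,\tau,\rho$, successively small. We added $5(p+3)$ bodies, which gives the stated count. ∎

## 6. Proof of Theorem A

### All cubics in three variables are models

Take $p=8$ in Proposition 9, which gives 260 bodies. Define $J:\mathbb R^3\to\mathbb R^8$ by
$$J=(l_1,-l_1,\dots,l_4,-l_4),\qquad(l_1,\dots,l_4)=(t_1,\,t_2,\,t_3,\,t_1+t_2+t_3).$$
The cubic $\sum z_j^3$ vanishes on its image. The derivative of its restriction with respect to $J$ is onto, because every ternary cubic lies in the ideal $(l_1^2,\dots,l_4^2)$. For small $\delta$, the map $J\mapsto\Psi(J\,\cdot\,,0)$ therefore also has a regular zero with $J$ injective.

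For nearby $J$, use the control to make the quadratic term $-\kappa\operatorname{dist}(z,\operatorname{im}J)^2$, keeping the $z$ and $zs$ terms zero. For small fixed $\kappa>0$, the restricted cubic still has a regular zero in $J$.

Reducing to $\operatorname{im}J$ gives a point of corank three. Its coefficients of $t_i$, $t_it_j$, $t_it_jt_l$ and $t_is$ all vanish and are controlled. Every polynomial $M$ spanned by these monomials is then a model of order 3. Indeed, prescribe the four groups of coefficients to be $c\rho^2$, $c\rho$, $c$ and $c$ times those of $M$, with $c$ small.

### Two more bodies produce $-w^4$

Write $z=(x,w)\in\mathbb R^2$, and consider
$$\mathcal U(z)=\sum_{i=1}^2s_i^{-1}\big(|z-z_i|^2+s_i^2+s_i\big)^{-1/2}.$$
Let $P_4(t)=(35t^4-30t^2+3)/8$, and define $a,b>0$ by
$$a^2=\frac{15-2\sqrt{30}}{35}\approx0.1156,\qquad b^2=\frac{1-5a^2}{5-35a^2}\approx0.4422 .$$
Take $z_{1,2}=(\pm a,b)$ and $s_1=s_2>0$ with $s_1^2+s_1=1-a^2-b^2$. The Legendre expansion gives the quartic Taylor term of $\mathcal U$ at the origin:
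$$\frac2{s_1}\Big[P_4(a)x^4+\tfrac34(35a^2b^2-5a^2-5b^2+1)x^2w^2+P_4(b)w^4\Big].$$
The first two coefficients vanish, and $P_4(b)<0$.

The positions $z_1,z_2$ control the coefficients of $x^4,x^3w,x^2w^2,xw^3$:

- Mirror-symmetric moves control $x^4$ and $x^2w^2$, since $P_4'(a)\ne0$ and $35a^2\ne5$.
- A common rotation changes only $xw^3$, to first order.
- Opposite moves in the $w$ direction change $x^3w$ at a rate proportional to $(7a^2-3)(1-9b^2)-6b^2\approx3.9$.

We may therefore perturb to $s_1\ne s_2$ while keeping these four coefficients zero and controlled.

Let $\ell:\mathbb R\to\mathbb R^2$ be affine with $\ell(s_i)=z_i$. Let $P(z)$ be a variable polynomial of degree at most three. On $\mathbb R^2\times\mathbb R$, use the model
$$M(z,\zeta,s)=-\tfrac12\zeta^2+\zeta s-\epsilon^{2/3}\zeta\big(|z|^2-2z\cdot\ell(\zeta)\big)+\epsilon P(z).$$
Add two bodies of masses $\epsilon/s_i$, at levels $s_i$ in two new orthogonal directions. Their inertia block is $\epsilon I$.

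Divide their $z$-equations per unit mass by $\epsilon^{2/3}$. For small $\epsilon$, the implicit function theorem gives a nondegenerate maximum whose $(z,\zeta)$ positions tend to $(z_i,s_i)$.

Call the new coordinates $y_1,y_2$. At $s=0$, the field in Lemma 5 tends, as $\epsilon\to0$, to $-\frac12\zeta^2+\zeta|y|^2-\sum s_iy_i^2$. It can thus be reduced in $(\zeta,y)$ near zero. The term of order $\epsilon^{2/3}$ vanishes at $\zeta=0$, so it contributes only $O(\epsilon^{4/3})$. The reduced field is
$$\epsilon\big(P+\mathcal U+o(1)\big).$$

Choose $P$ to cancel the terms of $\mathcal U$ of degrees one to three. All the conditions imposed are controlled, so they can be solved exactly for small $\epsilon$, and then for small $\rho$ in Lemma 5.

We obtain a square locked configuration in $\mathbb R^{262}$ with a point of corank two. In suitable orthonormal coordinates, its reduced field is
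$$\varphi(x,w,0)=\text{const}-\alpha w^4+O(|z|^5),\qquad\alpha>0,$$
and all coefficients of degrees one to three are controlled. Nothing so far depends on $n$.

### Arbitrarily many bodies

For every $R>0$, the polynomial $M_R(x,w)=M_0(x/R,w)$, where
$$M_0(X,w)=-\tfrac14w^4+\tfrac12(1+X)w^2-\tfrac12X^2,$$
is now a model of order 4 at $s=0$. Indeed, its quartic part is exactly $-w^4/4$, and its lower terms can be prescribed. The function $M_0$ has nondegenerate maxima at $(1,\pm\sqrt2)$.

Place pairs of bodies, the $j$-th having equal masses $m_j$ at $(RX_j\pm\xi_j/2,\,w_j^\pm)$. If the $X_j$ are distinct, interactions between different pairs are $O(1/R)$ in these coordinates. As $R\to\infty$, the model energy therefore tends to
$$\sum_jm_j\left[M_0(X_j,w_j^+)+M_0(X_j,w_j^-)+\frac{m_j}{\sqrt{\xi_j^2+(w_j^+-w_j^-)^2}}\right].$$
For small $m_j>0$, the $j$-th term has a nondegenerate local maximum at
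$$\xi_j=0,\qquad w_j^\pm=\pm w_j,\qquad X_j=w_j^2/2,\qquad m_j=2w_j^3(2-w_j^2),$$
with $w_j$ slightly less than $\sqrt2$.

Choose as many distinct $w_j$ as desired. The $X_j$ are then distinct and less than 1. For an odd number of bodies, add a single body at $(R,\sqrt2)$. The maximum persists for large $R$.

Lemma 5 with $r=0$ now gives locked configurations in $\mathbb R^{262}$ with any number of bodies greater than 262. Propositions 3 and 2 give Lyapunov stable relative equilibria for every $n>268$, in every dimension $d\ge2(262+5)=534$. The hypothesis of Proposition 2 is open in the masses.

For $n\le268$ we have $2n-2\le534$, and Theorem B applies with equal $\mu_j$. ∎
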